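# A short proof of the representation theorem for archimedean quadratic modules on \*-rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimprič's noncommutative version of Jacobi's theorem represents a \*-ring with an archimedean quadratic module as a dense ring of operator fields on its irreducible representations. His proof uses the theory of real C\*-algebras and quotes Fujimoto's Gelfand–Naimark theorem for the density. We prove the whole theorem from the basic facts on states and the GNS construction. We also determine exactly for which Hilbert spaces density holds, answering a question in Cimprič's paper.

## 1. The theorem and its background

### Definitions

Let $A$ be a unital \*-ring containing $\mathbb Q$, and let $\operatorname{Sym}A=\{s\in A:s=s^*\}$. Let $M\subset \operatorname{Sym}A$ be an *archimedean quadratic module*. This means that $1\in M$, $-1\notin M$, $M+M\subset M$, and that for each $a\in A$ we have $aMa^*\subset M$ and $n-aa^*\in M$ for some $n\in\mathbb N$. Put
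$$n_M(a)=\inf\{r\in\mathbb Q_{\ge0}: r^2-aa^*\in M\}.$$
Let $\operatorname{Arch}(M)$ be the $n_M$-closure of $M$ in $A$, and let $\operatorname{Int}(M)$ be its interior in $\operatorname{Sym}A$.

A *representation* of $A$ on a complex Hilbert space $H$ is a \*-homomorphism $\pi:A\to L(H)$, not necessarily unital, with $\pi(M)\ge0$. It is *irreducible* if $H_\pi=\pi(1)H$ is nonzero and has no nontrivial closed invariant subspace. Let $\alpha_i$ and $\alpha_c$ be the suprema of $\dim H_\pi$ over all irreducible and all cyclic representations, respectively.

Fix $H$, and let $X$ be the set of irreducible representations on $H$. Give $L(H)$ the weak operator uniformity and $X$ the uniformity of pointwise weak convergence. A *field* is a bounded, uniformly continuous map $x:X\to L(H)$ that is *equivariant*:
$$x(u^*\pi u)=u^*x(\pi)u\quad\text{for every partial isometry $u$ with } uu^*\ge\pi(1).$$
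The fields form a Banach space $\mathcal F$ under the supremum norm.

Fix an antiunitary involution $\kappa$ of $H$. Write $\overline T=\kappa T\kappa$ and $\bar\pi(a)=\overline{\pi(a)}$, and put
$$\mathcal F_{\mathbb R}=\{x\in\mathcal F: x(\bar\pi)=\overline{x(\pi)}\text{ for all }\pi\in X\}.$$
Evaluation, $\Phi(a)(\pi)=\pi(a)$, maps $A$ into $\mathcal F_{\mathbb R}$ and is a \*-homomorphism for the pointwise operations.

These are the definitions of [C], with one necessary correction. The formula printed there is $\bar\pi(a)=\pi(a)^*$, which reverses products. We use $\overline T$ in place of $T^*$, both in that formula and in the definition of $\mathcal F_{\mathbb R}$. The two versions agree for $H=\mathbb C$. By equivariance, $\mathcal F_{\mathbb R}$ does not depend on $\kappa$.

**Theorem 1.**

**(a)** *Let $\pi$ range over all irreducible representations. For $a\in A$ and $s\in\operatorname{Sym}A$:*

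- $n_M(a)=\max_\pi\|\pi(a)\|$;
- $a\in\operatorname{Arch}(M)$ *if and only if $\pi(a)\ge0$ for all $\pi$;*
- $s\in\operatorname{Int}(M)$ *if and only if $\langle\pi(s)\xi,\xi\rangle>0$ for all $\pi$ and all nonzero $\xi\in H_\pi$.*

*Thus, if $\dim H\ge\alpha_i$, then $\Phi$ is isometric and $\operatorname{Arch}(M)=\{a:\Phi(a)\ge0\}$.*

**(b)** *$\Phi(A)$ is dense in $\mathcal F_{\mathbb R}$ if $H$ is infinite-dimensional or $X$ is compact. In particular, it is dense if $\dim H\ge\alpha_c$.*

**(c)** *If $H$ is finite-dimensional and $X$ is not compact, then $\Phi(A)$ is not dense in $\mathcal F_{\mathbb R}$. This can happen with $\dim H\ge\alpha_i$.*

### Previous results

Part (a), and density for $\dim H\ge\alpha_c$, are Cimprič's theorem [C, Theorems 12, 13, 16]. It extends Jacobi's commutative theorem [J].

Part (a) has a known short proof by separation and the GNS construction; see Schmüdgen [Sc] and Ozawa [O] for real and complex algebras. Section 2 adapts that argument to rational scalars.

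The hard part is density. Cimprič deduces it from Fujimoto's theorem [F] that, for large $H$, a complex C\*-algebra equals its algebra of fields. The analogous theorem for functions on pure states is due to Shultz [Sh] and Brown [B]. Behind it lies Glimm's Stone–Weierstrass theorem [G]. The standard proof of Glimm's theorem fills Chapter 11 of [D] and uses the theory of postliminal and antiliminal algebras.

The more elementary treatments that I know prove different statements. Takesaki–Bichteler duality (see [Y]) starts from a field defined on *all* representations. Niemiec [N] treats algebras of continuous operator-valued functions.

### What is new

**A short, complete proof of density.** It uses none of the theorems just cited, and no real C\*-algebra theory, CP-convexity, type I structure theory or transitivity theorem. Three steps make this possible.

1. If an element $x$ lies outside a C\*-subalgebra, we adjoin one unitary that commutes with the subalgebra but not with $x$. Passing to an irreducible representation of the enlarged algebra replaces the structure theory.
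2. The resulting algebra is handled by a dimension count (Lemma 3).
3. A single isometry of $H$ converts uniform continuity on representations into uniform continuity on vector states.

**The exact range of validity.** Cimprič asks whether density holds when $\alpha_i\le\dim H<\alpha_c$. Parts (b) and (c) give the complete answer.

The intermediate statements in Section 3 are known, and the contribution there is the proof. Proposition 4 is the unital case of Brown's refinement [B] of Glimm's theorem. Its first two steps are classical [D, §11.1]. Its third step plays the role of de Branges's extreme point argument [dB]; compare [A, Sa]. Lemma 2 is Choquet's slice lemma for states. Lemma 3 is a version of results of Glimm [G] and Tomiyama–Takesaki [TT].

### Tools

We use the Hahn–Banach, Krein–Milman and bicommutant theorems. We also use Milman's converse: if $Z$ and its closed convex hull are compact, then the extreme points of the hull lie in $Z$.

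From elementary C\*-algebra theory [D, Chapters 1–2] we use functional calculus, quotients, Schur's lemma, the GNS construction with its uniqueness, and these facts:

- A state is pure exactly when its GNS representation is irreducible.
- Pure states of a C\*-subalgebra extend to pure states.
- Irreducible representations separate points.
- States span the dual space.

Representations of unital C\*-algebras are taken to be unital. We write $S(B)$ and $P(B)$ for the states and pure states of $B$, with the weak\* topology, and $\omega_\xi(T)=\langle T\xi,\xi\rangle$.

## 2. Norm and positivity

The set $M$ is closed under multiplication by nonnegative rationals, since $(k/l)m=kl\cdot l^{-1}ml^{-1}$. Hence $M\cap\mathbb Q=\mathbb Q_{\ge0}$. For $s\in\operatorname{Sym}A$ put
$$p(s)=\inf\{r\in\mathbb Q:r-s\in M\}.$$
If $n-s^2\in M$, then $n+1\pm2s=(1\pm s)^2+(n-s^2)\in M$. It follows that $p$ is finite. It is sublinear over $\mathbb Q$, with $p(r)=r$ for $r\in\mathbb Q$ and $p(-m)\le0$ for $m\in M$. We claim that
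$$p(s)=\max\{\langle\pi(s)\xi,\xi\rangle:\ \pi\text{ irreducible},\ \xi\in H_\pi,\ \|\xi\|=1\}.\tag{1}$$

Every number in this set is at most $p(s)$, because $\pi(M)\ge0$. We must show that $p(s)$ is attained.

The Hahn–Banach theorem, whose proof is unchanged for rational scalars, gives a $\mathbb Q$-linear map $f:\operatorname{Sym}A\to\mathbb R$ with $f\le p$ and $f(s)=p(s)$. Then $f(1)=1$ and $f(M)\ge0$. Extend $f$ to $A$ by $f(a)=f((a+a^*)/2)$, and then complex linearly to $A\otimes_{\mathbb Q}\mathbb C$.

For $m\in M$ and $a_1,\dots,a_n\in A$, the real symmetric matrix $[f(a_j^*ma_k)]$ defines a quadratic form that is nonnegative on $\mathbb Q^n$. So the matrix is positive semidefinite, and
$$f(z^*mz)\ge0\qquad(z\in A\otimes_{\mathbb Q}\mathbb C,\ m\in M).$$
Taking $m=1$ and $m=n-a^*a$ shows that the GNS construction for $f$ applies and yields bounded operators $\rho(a)$. Taking general $m$ gives $\rho(M)\ge0$.

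The C\*-algebra generated by $\rho(A)$ has a state with value $p(s)$ at $\rho(s)$. By Krein–Milman it has a pure state with at least this value. The GNS representation of that pure state, composed with $\rho$, proves (1).

**Proof of Theorem 1(a).** By (1), $n_M(a)^2=p(aa^*)=\max_\pi\|\pi(a)\|^2$. In particular, $n_M$ is a seminorm, and every element of $\operatorname{Arch}(M)$ is positive in every irreducible representation.

Conversely, suppose that $\pi(a)\ge0$ for all irreducible $\pi$, and put $s=(a+a^*)/2$. Then $n_M(a-s)=0$ and $p(-s)\le0$. So $r+s\in M$ for every rational $r>0$, and these elements tend to $a$ as $r\to0$.

Since the maximum in (1) is attained, the strict positivity condition in (a) says that $p(-s)<0$. Equivalently, $s-r\in M$ for some rational $r>0$. The set of such $s$ lies in $M$ and contains $\operatorname{Int}(M)$. It is open because $|p(s)-p(t)|\le n_M(s-t)$, so it equals $\operatorname{Int}(M)$.

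Finally, if $\dim H\ge\alpha_i$, then every irreducible representation has a copy in $X$. ∎

## 3. A Stone–Weierstrass argument

**Lemma 2.** *Let $E$ be a unital C\*-algebra and $U\subset S(E)$ an open neighbourhood of a pure state $\varphi$. There is a nonzero $h\ge0$ in $E$ such that $\omega_\xi\circ\pi\in U$ for every representation $\pi$ and every unit vector $\xi$ in the range of $\pi(h)$.*

*Proof.* By Milman's converse, $\varphi$ is not in the closed convex hull of $S(E)\setminus U$. So there is $k=k^*\in E$ with $\varphi(k)>0$ and $\psi(k)\le0$ for all states $\psi\notin U$. Let $h$ be the positive part of $k$, which is nonzero. If $\xi=\pi(h)\eta$ is a unit vector, then
$$\langle\pi(k)\xi,\xi\rangle=\langle\pi(h)^3\eta,\eta\rangle>0.\qquad∎$$

**Lemma 3.** *Let $E\subset L(K)$ be a C\*-algebra containing the identity. Suppose that every nonzero closed ideal of $E$ acts nondegenerately on $K$. Then $K$ is a direct sum of copies of one irreducible representation of $E$, or $P(E)$ is dense in $S(E)$.*

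*Proof.* Suppose first that $E$ contains a projection $e\ne0$ with $eEe=\mathbb Ce$. Write $ebe=\varphi(b)e$. Then $\varphi$ is the only state with value $1$ at $e$, so it is pure. For an orthonormal basis $(\xi_j)$ of $eK$ we have $\langle b\xi_j,\xi_k\rangle=\varphi(b)\delta_{jk}$. Thus the spaces $\overline{E\xi_j}$ are orthogonal copies of the GNS representation of $\varphi$. They span $K$, because the ideal generated by $e$ acts nondegenerately.

Suppose now that there is no such projection. We first show:

> $(*)$ Given nonzero positive $h_1,\dots,h_m\in E$ and $N\in\mathbb N$, some irreducible representation $\pi$ has $\operatorname{rank}\pi(h_j)\ge N$ for all $j$.

For $N=1$, the closed ideals generated by the $h_j$ act nondegenerately, so their product is nonzero. Any irreducible representation that does not annihilate this product will do.

To pass from $N$ to $2N$, it suffices to find, for each nonzero $h\ge0$, nonzero positive $h',h''\in hE$ with $h'h''=0$. Indeed, we then have
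$$\operatorname{rank}\pi(h)\ge\operatorname{rank}\pi(h')+\operatorname{rank}\pi(h''),$$
and we apply the case $N$ to the $2m$ elements $h_j',h_j''$. If $h$ has two nonzero spectral values, functional calculus gives $h'$ and $h''$. Otherwise $h$ is a multiple of a projection $e$. In that case use functional calculus in $eEe$ on a self-adjoint element outside $\mathbb Ce$. This proves $(*)$.

By Krein–Milman, it remains to approximate a convex combination $\sum_{j=1}^m t_j\varphi_j$ of pure states by a pure state. Fix $\varepsilon>0$ and a finite set $F\ni1$ of self-adjoint elements. Take $h_j$ from Lemma 2 for the neighbourhood
$$\{\psi:|\psi(b)-\varphi_j(b)|<\varepsilon\text{ for all }b\in F\}.$$
Take $\pi$ from $(*)$ with $N=m|F|$. By counting dimensions, we can successively choose unit vectors $\xi_j$ in the range of $\pi(h_j)$ with
$$\xi_j\perp\pi(b)\xi_k\qquad(b\in F,\ k<j).$$
Then $\xi=\sum_j\sqrt{t_j}\,\xi_j$ is a unit vector, so $\omega_\xi\circ\pi$ is pure. For $b\in F$ the cross terms vanish, and
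$$\langle\pi(b)\xi,\xi\rangle=\sum_jt_j\langle\pi(b)\xi_j,\xi_j\rangle$$
is within $\varepsilon$ of $\sum_jt_j\varphi_j(b)$. ∎

**Proposition 4.** *Let $B$ be a unital C\*-algebra generated by a C\*-subalgebra $C\ni1$ and an element $x$. Suppose that any two states in $\overline{P(B)}$ that agree on $C$ also agree at $x$. Then $x\in C$.*

*Proof.* **Step 1: Irreducible representations of $B$ stay irreducible on $C$, and pure states of $B$ that agree on $C$ are equal.**

Two irreducible representations of $B$ on the same space that agree on $C$ are equal. Indeed, their vector states are pure, so the hypothesis shows that the representations agree at $x$.

Apply this to an irreducible $\pi$ and to $w^*\pi w$, where $w$ is a unitary in $\pi(C)'$. We get $w\in\pi(B)'=\mathbb C1$. Unitaries span $\pi(C)'$, so $\pi|_C$ is irreducible.

Now let two pure states agree on $C$. Their GNS vectors are cyclic for $C$. By GNS uniqueness for $C$, we may identify the two spaces so that these vectors coincide and the representations agree on $C$. The representations are then equal, and so are the states.

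**Step 2: For every closed ideal $J$ and every representation $\rho$ of $B$,**
$$\{\xi:\rho(J)\xi=0\}=\{\xi:\rho(J\cap C)\xi=0\}.\tag{2}$$

It suffices to show that every state vanishing on $J\cap C$ vanishes on $J$. Such states form a closed face of $S(B)$, so by Krein–Milman we need only consider a pure one, $\varphi$.

By Step 1, $\varphi|_C$ is pure. It defines a pure state of $C/(J\cap C)\subset B/J$, which extends to a pure state of $B/J$. We obtain a pure state of $B$ that vanishes on $J$ and agrees with $\varphi$ on $C$. By Step 1 it equals $\varphi$.

**Step 3: Adjoining a unitary.**

Suppose that $x\notin C$. By Hahn–Banach, some bounded functional on $B$ vanishes on $C$ but not at $x$. Let $B$ act on the direct sum of all its GNS spaces. The functional is then a linear combination of vector states, so $x$ is not in the weak closure $C''$ of $C$. Hence there is a unitary $u\in C'$ with $ux\ne xu$.

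Choose an irreducible representation $\rho$ of $C^*(B,u)$ on a space $K$ with $\rho(ux-xu)\neq0$. The unitary $w=\rho(u)$ commutes with $\rho(C)$ but not with $\rho(x)$.

The left side of (2) is invariant under $\rho(B)$, and the right side is invariant under $w$ and $w^*$. By irreducibility, this subspace is $0$ or $K$. So every nonzero closed ideal of $E=\rho(B)$ acts nondegenerately, and Lemma 3 leaves two cases.

- We have $\rho|_B=\pi\otimes1$ on $K_0\otimes K_1$, with $\pi$ irreducible. By Step 1, $\rho(C)'=1\otimes L(K_1)$. So $w$ commutes with $\rho(x)$.
- The pure states of $E$ are dense in $S(E)$. Then for each unit vector $\xi\in K$, the states $\omega_\xi\circ\rho|_B$ and $\omega_{w\xi}\circ\rho|_B$ lie in $\overline{P(B)}$. They agree on $C$, hence at $x$. So $w^*\rho(x)w=\rho(x)$.

Both cases contradict the choice of $\rho$. ∎

## 4. Density

**Proof of Theorem 1(b).** We may assume that $X\neq\emptyset$. Equivariance with $u=\pi(1)$ shows that every field belongs to the C\*-algebra $\prod_{\pi\in X}L(H_\pi)$ of bounded families. Let $C$ be the closure of $\Phi(A)+i\Phi(A)$ in this algebra. It is a unital C\*-subalgebra contained in $\mathcal F$. We show that $C=\mathcal F$.

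Let $x\in\mathcal F$ and $B=C^*(C,x)$. Let $V\subset S(B)$ consist of the states
$$\omega_{\pi,\xi}(b)=\langle b(\pi)\xi,\xi\rangle\qquad(\pi\in X,\ \xi\in H_\pi,\ \|\xi\|=1).$$
Every nonzero $h\in B$ has $h(\pi)\ne0$ for some $\pi$, so Lemma 2 gives $\overline{P(B)}\subset\overline V$. By Proposition 4, it suffices to prove:

> $(**)$ Two states in $\overline V$ that agree on $C$ agree at $x$.

*Case 1: $H$ is infinite-dimensional.* Fix a unit vector $e\in H$ and $\varepsilon>0$. Uniform continuity gives a finite set $F\subset A$, a number $\delta>0$, and a finite-rank projection $q$ with $qe=e$, such that for $\sigma,\sigma'\in X$,
$$\max_{a\in F}\|q(\sigma(a)-\sigma'(a))q\|<\delta\ \Longrightarrow\ |\langle(x(\sigma)-x(\sigma'))e,e\rangle|<\varepsilon.$$

Given $\omega=\omega_{\pi,\xi}$, choose an isometry $v:H\to H$ with $v\xi=e$ and $v(\xi^\perp)\subset(1-q)H$. This is possible because $(1-q)H$ has the same dimension as $H$. Put $\sigma=v\pi v^*\in X$. We have $v^*\eta=\langle\eta,e\rangle\xi$ for $\eta\in qH$, and equivariance gives $x(\sigma)=vx(\pi)v^*$. Hence, with $q_e$ the projection onto $\mathbb Ce$,
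$$q\sigma(a)q=\omega(\Phi(a))\,q_e,\qquad\langle x(\sigma)e,e\rangle=\omega(x).$$
So for all $\omega,\omega'\in V$,
$$\max_{a\in F}|\omega(\Phi(a))-\omega'(\Phi(a))|<\delta\ \Longrightarrow\ |\omega(x)-\omega'(x)|<\varepsilon.\tag{3}$$
By approximation, two states in $\overline V$ that agree on $C$ differ at $x$ by at most $\varepsilon$. Since $\varepsilon$ is arbitrary, $(**)$ follows.

*Case 2: $H$ is finite-dimensional and $X$ is compact.* The elements of $B$ are norm-continuous on $X$, and the pairs $(\pi,\xi)$ form a compact set. So $V$ is closed. If $\omega_{\pi,\xi}$ and $\omega_{\pi',\xi'}$ agree on $C$, then GNS uniqueness gives a partial isometry $u$ from $H_{\pi'}$ onto $H_\pi$ with $u\xi'=\xi$ and $\pi'=u^*\pi u$. Equivariance gives $(**)$.

Thus $C=\mathcal F$ in both cases. Now let $x\in\mathcal F_{\mathbb R}$ and $\varepsilon>0$, and choose $a,b\in A$ with
$$\|x-\Phi(a)-i\Phi(b)\|<\varepsilon.$$
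Evaluating at $\bar\pi$ and conjugating gives $\|x-\Phi(a)+i\Phi(b)\|<\varepsilon$. Averaging gives $\|x-\Phi(a)\|<\varepsilon$.

It remains to check that $X$ is compact when $\alpha_c\le\dim H<\infty$. By Schur's lemma, a direct sum of $k$ pairwise inequivalent irreducible representations is cyclic, so $k\le\alpha_c$. Hence $X$ is a finite union of orbits of the compact unitary group of $H$. ∎

This completes the proof of Cimprič's theorem.

## 5. Sharpness and complements

**Proof of Theorem 1(c).** Let $\dim H<\infty$. The space $R$ of all representations on $H$ is compact by Tychonoff's theorem, since $\|\pi(a)\|\le n_M(a)$. The function
$$d(\pi)=\operatorname{Tr}(\pi(1))\,\pi(1)$$
is continuous on $R$ and restricts to an element of $\mathcal F_{\mathbb R}$.

Suppose that $\Phi(A)$ is dense. Then some $a\in A$ satisfies $\|\pi(a)-d(\pi)\|\le1/3$ on $X$, and hence on its closure $\overline X\subset R$. Any $\pi\in\overline X$ has $\operatorname{Tr}\pi(1)\ge1$, so it has an irreducible subrepresentation $\sigma\in X$. On $H_\sigma$, the operator $\pi(a)=\sigma(a)$ is within $1/3$ of both scalars $\dim H_\pi$ and $\dim H_\sigma$. These integers are therefore equal, and $\pi=\sigma$. So $X$ is closed in $R$, and hence compact.

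For an example, let $G=\langle g,h\mid g^2=h^2=1\rangle$ and $A=\mathbb Q[G]$. Let $M$ consist of the symmetric elements that are positive in every unitary representation of $G$. This quadratic module is archimedean because $\|\pi(a)\|\le\|a\|_1$.

In an irreducible representation, the central element $gh+hg$ acts as a scalar. The complex algebra generated by the image is therefore spanned by the images of $1,g,h,gh$, so the representation has dimension at most $2$.

Two reflections of $\mathbb C^2$ whose real axes meet at a small angle $t>0$ define an irreducible representation. Its limit as $t\to0$ is reducible. Thus $\alpha_i=2$, while compactness and density both fail whenever $2\le\dim H<\infty$. ∎

**The commutative theorem.** If $A$ is commutative, then $\alpha_i=1$. Take $H=\mathbb C$. Then $X$ is the nonempty compact space of $M$-positive characters, and
$$\mathcal F_{\mathbb R}=\{f\in C(X):f(\bar\chi)=\overline{f(\chi)}\}.$$
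So Theorem 1 also contains [C, Theorem 1].

For a ring not containing $\mathbb Q$, apply the theorem to $A\otimes\mathbb Q$ and the archimedean quadratic module $\{m\otimes k^{-1}:m\in M,\ k\ge1\}$. Then $\mathbb Q\cdot\Phi(A)$ is dense. A symmetric $s$ has $\Phi(s)\ge0$ exactly when, for each $n\ge1$, there is $k\ge1$ with $k(1+ns)\in M$.

**The strong uniformity.** Theorem 1 also holds if "pointwise convergence" on $X$ is read as pointwise strong convergence. Only the derivation of (3) changes, since we must now control $\sigma(a)q$ instead of $q\sigma(a)q$.

Write $F=\{a_1,\dots,a_n\}$ and fix orthonormal vectors $e_1,\dots,e_n\in(1-q)H$. The vectors $\zeta_j=\pi(a_j)\xi-\omega(\Phi(a_j))\xi$ are orthogonal to $\xi$. Let $\Gamma_{kj}=\langle\zeta_j,\zeta_k\rangle$ be their Gram matrix. We can choose the isometry $v$ so that, in addition, $v\zeta_j=\sum_k(\Gamma^{1/2})_{kj}e_k$. For $\eta\in qH$ we then have
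$$\sigma(a_j)\eta=\langle\eta,e\rangle\Big(\omega(\Phi(a_j))e+\sum_k(\Gamma^{1/2})_{kj}e_k\Big).$$
This depends uniformly continuously on the finitely many bounded numbers $\omega(\Phi(a_j))$ and $\omega(\Phi(a_k^*a_j))$. So (3) holds with a larger $F$ and a smaller $\delta$.
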